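\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\title{A Short Proof of the Impossibility Theorem\\ for Credible Static Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banchio, Skrzypacz, and Yang proved that a seller whose cost is private has no
auction that is at once static, credible, and optimal. Their proof goes through
a characterization of symmetric credible static auctions. We give a short direct
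proof of the full theorem. After hearing from a bidder who is almost sure to win,
the seller loses almost nothing by telling the other bidders that her cost is
high. She resists this temptation only if the first bidder already pays almost
the highest possible value. The highest type then earns no information rent,
which incentive compatibility forbids.
\end{abstract}

\section{Introduction}

In this paper, we give a short proof of the main result of \citet{BSY}, their
Theorem~2: if the seller privately knows her cost and talks to each bidder in
private, then every static profit-maximizing auction leaves her a profitable
deviation that no bidder can detect.

The difficulty lies in the range of auctions to be ruled out. A static auction
may charge losers, randomize prices, treat identical bidders differently, and
reveal a different part of the seller's information to each bidder. The original
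proof deals with this by determining what the auction must look like. It shows
that the auction is pay-as-bid, that only winners pay, and that payments are
symmetric. It then compares entire bid distributions across costs to show that
every such credible auction is equivalent to a first-price auction with a public
bid space and a secret reserve. Finally, it shows that no auction of that form is
optimal.

Our proof never determines the form of the auction. It looks only at what one
bidder pays when his value is near the top. An example shows why this is enough.

\begin{ex}\label{ex:top}
Two bidders have independent values, uniform on $[0,1]$. A seller with cost $c$
is supposed to run a first-price auction with reserve $r=(1+c)/2$, in which a
bidder with value $v\ge r$ bids $(v^2+r^2)/(2v)$. Let the cost be $0$, and suppose
that bidder~1 submits the highest equilibrium bid, $5/8$. Under the rules, nothing
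that bidder~2 says can raise the revenue. So the seller may as well tell bidder~2
that her cost is $0.8$ and the reserve is $0.9$. With probability $0.1$ he bids at
least $0.9$, and otherwise she sells to bidder~1 as planned. The gain is strict,
so it persists when bidder~1 bids slightly less than $5/8$. \hfill\qed
\end{ex}

The example rests on two facts. A high-cost seller sells only at prices near $1$,
and the highest type pays less than $1$ because he earns an information rent. Both
facts hold in any credible static optimal auction. To turn them into a deviation
in an auction that has no ``bids,'' we let the seller run two auctions at once,
filling the empty seats in each with imaginary bidders. Her gain then depends only
on bidder~1's \emph{expected} payment, which is exactly what incentive
compatibility controls.

\subsection{Related Literature}

Credibility is due to \citet{AL}, as is the idea of giving different bidders
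incompatible explanations of an outcome. The model and the theorem are those of
\citet{BSY}, and we borrow two of their ideas. First, our Lemma~\ref{lem:bounds}
adapts the envelope and walk-away arguments that they use to show that losers pay
nothing and that winners cover the cost (in the proofs of their Lemmas~2 and~3).
Second, posing as a high-cost seller after a high bid is the deviation in their
Example~1, in Case~(A) of their Theorem~1, and in the first step of the induction
that motivates their Theorem~3. What we add is the version of this deviation with
imaginary bidders (Lemma~\ref{lem:switch}), and the observation that its use at the
top already contradicts the bidder's incentives. This removes the need for the
pay-as-bid theorem of \citet{AL}, for the symmetry lemma, and for the
characterization. We use no result from either paper.

In a different problem, \citet{NO} also build a safe deviation on a reply that
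identifies the highest type. They study privacy in second-price auctions with
finitely many values, and their seller inflates that bidder's own payment.

Section~\ref{sec:model} states the model. Section~\ref{sec:main} proves the
theorem. Section~\ref{sec:discussion} discusses the scope of the argument, and
Section~\ref{sec:conclusion} concludes.

\section{Model}\label{sec:model}

The model is that of \citet{BSY}. A seller with a private cost $c\in[0,1]$ offers
one object to $n\ge2$ risk-neutral bidders with private values $\theta_i\in[0,1]$.
All types are independent. The cost has a continuous, strictly positive density.
Each value has a continuously differentiable CDF $F$ with full support and density
$f$, and the virtual value $\varphi(v)=v-(1-F(v))/f(v)$ is strictly increasing.
Since $\varphi(v)\le v$ and $\int_v^1\varphi\dd F=v(1-F(v))$, we have
$\varphi(v)\to1$ as $v\to1$. Statements about almost every value refer to $F$.

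An \term{outcome} consists of a winner $y\in\{0,1,\dots,n\}$, where $0$ means no
sale, and payments $t_1,\dots,t_n\ge0$. Bidder $i$ gets $\theta_i\one_{y=i}-t_i$,
and the seller's profit is $\sum_i t_i-c\one_{y\ne0}$. A \term{protocol} assigns to
each cost $c$ a finite-depth extensive-form game $M(c)$ and to each bidder a
strategy, which maps his value and information set to an action. Outcomes may
depend on a random draw $\varepsilon$ that only the seller sees, and are measurable
in $(c,\theta,\varepsilon)$. All protocols are Bayes incentive-compatible, with
expectations taken over the cost as well as the other values, and each bidder has
a strategy that guarantees him no object and no payment. A protocol is
\term{optimal} if it maximizes ex ante expected profit in this class.

A protocol is \term{static} if in each $M(c)$ each bidder $i$ has a single
information set $I_i(c)$ and moves exactly once. Thus he receives the message
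$I_i(c)$ and sends one reply, and the outcome of $M(c)$ is a function of the
replies and $\varepsilon$. Different costs may share a message.

The seller communicates with one bidder at a time, in private, and may choose her
messages, their order, and the outcome as she pleases. A bidder observes only his
messages, his replies, whether he wins, and his payment. A deviation is
\term{safe} if, at every type profile, each bidder's observation is one that he
would have under the rules, given his true value, for some cost, some values of the
others, and some $\varepsilon$. A protocol is \term{credible} if no safe deviation
raises the expected profit of any type of seller.

\subsection{Two Features of the Model}\label{subsec:features}

\paragraph{Optimality.} We recall the standard analysis of \citet{Myerson}. Let
$Q_i(v)$ and $u_i(v)$ be bidder $i$'s winning probability and expected utility
given $\theta_i=v$, averaged over everything else, including the cost. Incentive
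compatibility and participation give
\begin{equation}\label{eq:rent}
u_i(v)=u_i(0)+\int_0^v Q_i(s)\dd s,\qquad u_i(0)\ge0 .
\end{equation}
Hence expected profit equals
$\E\big[\sum_i\one_{y=i}(\varphi(\theta_i)-c)\big]-\sum_i u_i(0)$. This is at most
$\E[\Pi(c)]$, where
\[
\Pi(c):=\E_\theta\Big[\big(\max_i\varphi(\theta_i)-c\big)^+\Big]
=\int_c^1\P\big(\max_i\varphi(\theta_i)>s\big)\dd s ,
\]
and a second-price auction with reserve $\inf\{v:\varphi(v)>c\}$ attains the bound.
So an optimal protocol earns $\E[\Pi(c)]$, and almost every cost is \term{typical}
in the following sense: $c<1$ and, almost surely, $M(c)$ sells to the
highest-value bidder if his virtual value exceeds $c$ and makes no sale otherwise.

\paragraph{Imaginary Bidders.} In a static protocol, the seller can draw imaginary
values and a fresh $\varepsilon$, compute the replies of the imaginary bidders, and
give a real bidder the outcome that his reply earns against them in the game whose
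message he received. The draw itself explains his observation. Our deviations will
be safe for every realization of such draws. Credibility therefore applies to each
realization, and hence to the average over them.

In particular, she can \term{dismiss} a bidder $i$ who has replied to $I_i(c)$. She
takes an infinite sequence of independent draws of $(\theta_{-i},\varepsilon)$ and
gives him his outcome at the first draw at which his reply loses in $M(c)$. He
receives nothing and pays a nonnegative amount. If $c$ is typical, such a draw
exists almost surely, because almost every type $\theta_i$ loses with probability
at least $1-F(\theta_i)^{n-1}>0$. Before starting on any plan that may require a
dismissal, the seller checks that the draw exists. If it does not, she finishes
$M(c)$ by the rules. This convention preserves safety at every profile and affects
no expected payoff.

\section{The Impossibility Theorem}\label{sec:main}

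\begin{theorem}[\citealp{BSY}]\label{thm:main}
No protocol is static, credible, and optimal.
\end{theorem}

Suppose throughout this section that such a protocol exists.
Section~\ref{subsec:bounds} bounds its payments. Section~\ref{subsec:switch} shows
that the highest types of bidder~1 must pay nearly $1$.
Section~\ref{subsec:proof} derives the contradiction.

\subsection{Bounds on Payments}\label{subsec:bounds}

\begin{lemma}\label{lem:bounds}
If $c$ is typical, then almost surely in $M(c)$ the losers pay nothing and the
winner, if there is one, pays an amount in $[c,1]$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $U(c)$ be the expected profit of type $c$ under the rules, and
let $q(c)$ be the probability of a sale in $M(c)$. Any type $k$ can safely run
$M(c)$, so $U(k)\ge U(c)+(c-k)q(c)$ for all $k$ and $c$. Thus $U$ is Lipschitz and
$U'=-q$ almost everywhere. For typical $c$ we have
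$q(c)=\P(\max_i\varphi(\theta_i)>c)$, and so $U(c)=U(1)+\Pi(c)$ for all $c$.
Optimality gives $\E[U(c)]=\E[\Pi(c)]$. Hence $U(1)=0$.

\textbf{Step 2.} Fix a typical $c$. In $M(c)$, let $L$ be the losers' total payment
and $W$ the winner's payment, with $W=0$ if there is no sale. Type $k$ can safely
run $M(c)$ and dismiss the winner whenever $W<k$. Therefore
\[
U(k)\ \ge\ \E\big[L+(W-k)^+\big].
\]
At $k=1$ the left side is $0$, so $L=0$ and $W\le1$ almost surely. At $k=c$ the
left side is $\E[L+(W-c)\one_{y\ne0}]$, so $W\ge c$ almost surely when there is a
sale.
\end{proof}

\subsection{The Dynamic Deviation}\label{subsec:switch}

Let $T(v,c)$ be bidder~1's expected payment in $M(c)$ given $\theta_1=v$.

\begin{lemma}\label{lem:switch}
Let $k$ be typical, and let $p>0$ be the probability that $M(k)$ sells to one of
the bidders $2,\dots,n$. For every typical $c$ and almost every $v$ with
$\varphi(v)>c$,
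\begin{equation}\label{eq:key}
T(v,c)\ \ge\ k-\frac{1-F(v)^{n-1}}{p}.
\end{equation}
\end{lemma}

\begin{proof}
Let type $c$ begin by sending $I_1(c)$ to bidder~1. After his reply, she has two
options. She can \emph{continue} with $M(c)$, or she can \emph{switch} as follows.
\begin{itemize}
\item She runs $M(k)$ with the real bidders $2,\dots,n$ and an imaginary bidder~1
whose value is drawn from $F$. Bidders $2,\dots,n$ receive their outcomes from this
game.
\item If one of them wins, she dismisses the real bidder~1.
\item Otherwise she still holds the object. She gives the real bidder~1 the outcome
that his reply earns in $M(c)$ against freshly drawn imaginary rivals.
\end{itemize}
Switching is feasible because at most one real bidder wins. It is safe because
bidder~1 sees a play of $M(c)$ and every other bidder sees a play of $M(k)$.

Let $C(v)$ and $S(v)$ be her expected profits from continuing and from switching,
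given $\theta_1=v$. Values are independent, so both depend on $v$ only through
bidder~1's reply. She can therefore switch exactly when $S>C$, which gains her
$\E[(S(\theta_1)-C(\theta_1))^+]$. By credibility, $S\le C$ almost everywhere.

Now apply Lemma~\ref{lem:bounds} to $M(c)$ and $M(k)$, and consider almost any $v$
with $\varphi(v)>c$. If she continues, she sells with probability one. The other
bidders pay nothing when bidder~1 wins, which has probability $F(v)^{n-1}$, and
they pay at most $1$ in total when he loses. If she switches, then with probability
$p$ she collects at least $k$. With the remaining probability she collects
$T(v,c)$ on average, and in either case her cost is at most $c$. Hence
\[
pk+(1-p)\,T(v,c)-c\ \le\ S(v)\ \le\ C(v)\ \le\ T(v,c)+1-F(v)^{n-1}-c ,
\]
which rearranges to \eqref{eq:key}.
\end{proof}

\subsection{Completing the Proof}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
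Bidder~1 wins with positive probability. By \eqref{eq:rent}, $u_1$ is continuous
and $u_1(1)>0$. Fix a typical $k>1-u_1(1)$, with $p$ as in Lemma~\ref{lem:switch}.
Average \eqref{eq:key} over the costs $c<\varphi(v)$, and use $T\ge0$ for the
remaining costs. By Fubini's theorem, for almost every $v$,
\[
u_1(v)\ \le\ 1-\E_c\big[T(v,c)\big]\ \le\
1-\P\big(c<\varphi(v)\big)\left(k-\frac{1-F(v)^{n-1}}{p}\right).
\]
Since $F$ has full support, we can let $v\to1$ along such values. Then $F(v)\to1$
and $\P(c<\varphi(v))\to1$, while $k$ and $p$ stay fixed. We obtain
$u_1(1)\le1-k$, contradicting the choice of $k$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Pooling of Seller Types}

As \citet{BSY} stress, one cannot simply argue cost by cost. If the seller conceals
her cost, a single game $M(c)$ need not be incentive-compatible for the bidders.
The proof above never requires it to be. The inequalities derived for a fixed cost
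come from the seller's incentives and the optimal allocation. The bidders'
incentives enter only through \eqref{eq:rent}, which averages over costs. This is
why we never have to examine what the messages reveal.

\subsection{Asymmetric Bidders}

The proof also covers bidders with different distributions $F_1,\dots,F_n$ on
$[0,1]$, each satisfying the assumptions on $F$. The optimal auction then sells to
the bidder with the highest virtual value $\varphi_i(\theta_i)$, provided that it
exceeds $c$. Replace $F(v)^{n-1}$ by
$w_i(v)=\prod_{j\ne i}\P(\varphi_j(\theta_j)<\varphi_i(v))$. The argument needs
four facts: $w_i(v)<1$ for $v<1$, $w_1(v)\to1$ as $v\to1$, $p>0$, and bidder~1 wins
with positive probability. All four hold because each $F_j$ is atomless with full
support, $\varphi_j(v)\le v$, and $\varphi_j(v)\to1$.

\section{Conclusion}\label{sec:conclusion}

The conflict between credibility and optimality in static auctions is already
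present at the top of the value distribution. Incentive compatibility requires
that the highest type keep a rent, while credibility requires that he pay as much
as any seller, whatever her cost, could obtain from a rival. The characterization
in \citet{BSY} remains the tool for describing the credible static auctions that
fall short of the optimum, but the impossibility theorem does not depend on it.

\end{document}
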